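% Claude. Autonomous unpublished manuscript
\magnification=\magstep1
\documentstyle{amsppt}
\NoBlackBoxes
\pagewidth{30pc}
\pageheight{50.5pc}
\def\PP{{\Bbb P}}
\def\QQ{{\Bbb Q}}
\def\RR{{\Bbb R}}
\def\ZZ{{\Bbb Z}}
\def\FF{{\Bbb F}}
\def\OO{{\Cal O}}
\def\LL{{\Cal L}}
\def\Pic{\operatorname{Pic}}
\def\Proj{\operatorname{Proj}}
\def\pr{\noindent{\sl Proof. }}

\topmatter
\title Asymptotic maximal slopes that jump modulo almost every prime \endtitle
\rightheadtext{Asymptotic maximal slopes}
\abstract
Miyaoka asked whether a semistable vector bundle on a curve in
characteristic zero has a dense set of strongly semistable reductions.
This amounts to asking whether the asymptotic maximal slope of the
associated projective bundle is preserved at a dense set of primes. We
show that the answer is negative if the projective bundle is allowed to
degenerate at finitely many points. In fact, every normal projective
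variety of dimension at least two over the function field of a curve
over a number field has a polarized model whose asymptotic maximal slope
increases modulo all but finitely many primes (see Theorem 0.1).

The proof uses a nef $\RR$-divisor on a rational surface over $\QQ$ that
is not nef modulo any prime $p>137$ (see Theorem 0.2). The original
problem of Miyaoka is not settled here.
\endabstract
\endtopmatter

\document

\heading 0. Introduction \endheading

Let $E$ be a vector bundle on a smooth projective curve $C$. In
characteristic $p$ the maximal slope $\mu_{\max}(E)$ behaves badly under
pull backs and tensor operations, and one replaces it by
$$L_{\max}(E)=\lim_{l\to\infty}\frac{\mu_{\max}((\operatorname{Fr}^l)^*E)}{p^l},$$
where $\operatorname{Fr}$ is the Frobenius morphism. The bundle $E$ is
strongly semistable exactly when $L_{\max}(E)=\mu(E)$. A.~Langer proved
that the above sequence is eventually constant, and that for fixed rank
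and genus $L_{\max}(E)-\mu_{\max}(E)=O(1/p)$ (see [La1], and [La2] for
principal bundles). So if $E$ is defined over a number field, then the
numbers $L_{\max}(E_{\frak p})$ of its reductions tend to
$\mu_{\max}(E)$. One would like to know if the limit is attained. For
semistable $E$ this is a problem of Y.~Miyaoka ([Mi], Problem 5.4): is
$E_{\frak p}$ strongly semistable for infinitely many primes $\frak p$?

The question makes sense for any polarized family. Let $f\colon Y\to C$
be a surjective morphism from a projective variety and let $\LL$ be a
relatively ample line bundle on $Y$. Its {\sl asymptotic maximal slope}
is
$$\mu_\infty(\LL)=\lim_{n\to\infty}\frac{\mu_{\max}(f_*\LL^n)}{n}$$
(cf.~[Ch]). For $Y=\PP(E)$ and $\LL=\OO(1)$ it equals $\mu_{\max}(E)$ in
characteristic zero and $L_{\max}(E)$ in characteristic $p$ (see 1.3).
Thus Miyaoka asks, for projective bundles, if
$\mu_\infty(\LL_{\frak p})=\mu_\infty(\LL)$ for infinitely many $\frak
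p$. We prove that once singular fibres are allowed, this fails for every
generic fibre of dimension at least two.

\proclaim{Theorem 0.1}
Let $C$ be a smooth projective curve over a number field, and let $V$ be
a normal projective variety of dimension $d\ge2$ over the function field
of $C$, with an ample line bundle $M$. Then there exist a normal
projective model $f\colon Y\to C$ of $V$ and an ample line bundle $\LL$
on $Y$, extending a power of $M$, such that
$$\mu_\infty(\LL_{\frak p})>\mu_\infty(\LL)$$
for all but finitely many primes $\frak p$. The difference tends to zero
as the residue characteristic grows. For $C=\PP^1_\QQ$ and $V=\PP^d$ one
can take $f$ to be a projective bundle outside of nine points of $C$.
\endproclaim

One can also have the same inequality with $Y$ a smooth rational
threefold (see Proposition 5.2).

The theorem comes from a statement about nef divisors on one surface.
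Let $X$ be the blow up of $\PP^2_\QQ$ at the ten points
$P_i=(t_i:t_i^2:t_i^3-1)$, where
$$(t_1,\dots,t_{10})=(2,\,3,\,\tfrac16,\,5,\,7,\,11,\,13,\,17,\,19,\,23).$$
These points stay distinct modulo every prime $p>137$, and $X_p$ denotes
the corresponding blow up over $\overline{\FF}_p$. Let $h$ be the class
of a line, let $e_i$ be the exceptional classes, and set
$\alpha=h-e_1-e_2-e_3$. Let $\Sigma$ be the set of real classes $L$ with
$$L^2=0,\qquad L\cdot K_X=0,\qquad L\cdot h>0,\qquad L\cdot\alpha>0.$$
The rays in $\Sigma$ form an open hemisphere of dimension $8$.

\proclaim{Theorem 0.2}
\item{(1)} Every $L\in\Sigma$ is nef on $X$.
\item{(2)} A class $L\in\Sigma$ is nef on $X_p$ for all but finitely
many $p$ if and only if it is a multiple of a rational class.
\item{(3)} The classes $L\in\Sigma$ that are not nef on $X_p$ for any
$p>137$ form a dense $G_\delta$-subset of $\Sigma$. One of them is
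$$9h-3(e_1+\dots+e_8)-e_9-2e_{10}-\sqrt2\,\alpha.$$
\endproclaim

Let us compare this with earlier work. Answering a question of
N.~Shepherd-Barron [SB], H.~Brenner [Br] found semistable bundles whose
reductions are not strongly semistable for the primes in certain
congruence classes. Langer [La5] recently used Brenner's bundle to give
examples on surfaces. The parallel question for nef line bundles is
discussed in [La3] and [La4], where nefness is shown to fail at
infinitely many primes. The point of our examples is that no infinite
set of primes survives. The cause is not a congruence condition on $p$,
but the finiteness of $\FF_p^*$, combined with Pell's equation.

Several ingredients are borrowed. J.~Lesieutre [Le] used an irrational
isotropic class on blow ups of ten points to show that nefness of
$\RR$-divisors is not open in complex families. J.~Xie [Xi] gave a
birational map over $\QQ$ whose dynamical degree drops modulo every
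large prime, also by periodicity over finite fields. Section 2 is a
special case of the theory of anticanonical surfaces of E.~Looijenga
[Lo] and B.~Harbourne [Ha]. Passing from a segment of divisor classes to
one line bundle on a bigger variety is a device of S.~D.~Cutkosky [Cu].

Our results fall short of Miyaoka's original problem. They decide it
neither for projective bundles nor for families of curves, and we do not
know if Theorem 0.2 (3) has an analogue for line bundles on surfaces
(see the remark at the end of Section 5).

\medskip
Section 1 collects facts on asymptotic slopes and on divisors. Section 2
gives a criterion for nefness on the blow up of ten points of a nodal
cubic, and Section 3 applies it to prove Theorem 0.2. In Section 4 we
construct the degeneration of $\PP^d$. Other generic fibres are treated
in Section 5.

\bigskip
{\sl Notation.}

Varieties and curves are geometrically integral. Slopes, nefness and
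bigness are considered over the algebraic closure of the base field. A
subscript $p$ or $\frak p$ denotes reduction with respect to a model
over an open part of the spectrum of the ring of integers. Two such
models agree at all but finitely many primes. We write $\PP(E)$ for the
bundle of one-dimensional quotients of $E$. A rational divisor class is
{\sl $\QQ$-effective} if some positive multiple of it is effective.

\heading 1. Preliminaries \endheading

{\sl 1.1.} Let $f\colon Y\to C$ and $\LL$ be as in the introduction,
over an algebraically closed field. Fix a divisor $\Delta$ on $C$ of
degree $\delta>0$. For a vector bundle $E$ on $C$, the condition
$H^0(E(-m\Delta))\ne0$ implies $\mu_{\max}(E)\ge m\delta$. By the
Riemann--Roch theorem it holds if $\mu_{\max}(E)>m\delta+g(C)-1$.

For large $n$ let $m_n$ be the largest $m$ such that $\LL^n\otimes
f^*\OO_C(-m\Delta)$ has a non-zero section. Then
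$\mu_{\max}(f_*\LL^n)-m_n\delta$ is bounded. The sequence $m_n$ is
superadditive, as $Y$ is integral, and $m_n/n$ is bounded above, as one
sees by taking degrees with respect to an ample divisor. Hence the limit
$\mu_\infty(\LL)$ exists and
$$\mu_\infty(\LL)=\delta\cdot\sup\Big\{\frac mn\ :\ n>0,\
H^0(Y,\LL^n\otimes f^*\OO_C(-m\Delta))\ne0\Big\}.\leqno(1.1.1)$$

\proclaim{Lemma 1.2}
Assume that $Y$ is normal. Let $C'\to C$ be a finite morphism of degree
$e$ of smooth projective curves, let $Y'$ be a projective variety over
$C'$, and let $\rho\colon Y'\to Y$ be a finite surjective morphism over
$C$. Then the asymptotic maximal slope of $\rho^*\LL$ over $C'$ equals
$e\,\mu_\infty(\LL)$.
\endproclaim

\pr Use (1.1.1) for $\Delta$ and for its pull back to $C'$. If $N$ is a
line bundle on $Y$, then non-zero sections of $N$ pull back to non-zero
sections of $\rho^*N$. Conversely, the norm of a non-zero section of
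$\rho^*N$ is a non-zero section of $N^{\deg\rho}$, Q.E.D.

\medskip
{\sl 1.3.} For $Y=\PP(E)$ we have $f_*\OO(n)=S^nE$. In characteristic
zero $\mu_{\max}(S^nE)=n\mu_{\max}(E)$, so
$\mu_\infty(\OO(1))=\mu_{\max}(E)$.

In characteristic $p$ the inclusions $(\operatorname{Fr}^l)^*E\subset
S^{p^l}E$ give $\mu_\infty(\OO(1))\ge L_{\max}(E)$. On the other hand,
some Frobenius pull back of $E$ has strongly semistable
Harder--Narasimhan factors ([La1], Theorem 2.7), and tensor products of
their symmetric powers are semistable ([RR], Theorem 3.23). Hence
$\mu_{\max}(S^nE)\le nL_{\max}(E)$ and
$\mu_\infty(\OO(1))=L_{\max}(E)$. This explains the relation with
Miyaoka's problem and is not needed in the proofs.

\medskip
{\sl 1.4.} Let $Z$ be a blow up of $\PP^2$ at finitely many points. Its
{\sl positive cone} consists of the real classes $\xi$ with $\xi^2>0$
and $\xi\cdot h>0$. Such classes are big. By the Hodge index theorem,
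two classes in the closure of the positive cone have non-negative
intersection. The big cone is open, it is preserved by adding effective
classes, and its rational points are $\QQ$-effective (see [Lz], 2.2).
Finally, a real class of positive square that is positive on every curve
is ample (see [CP]).

\proclaim{Theorem 1.5} {\rm (Mahler, [Ma])}
Let $S$ be a finite set of primes. Then there are only finitely many
$x\in\QQ$ such that both $x$ and $1-x$ are $S$-units.
\endproclaim

\heading 2. Nef divisors on the blow up of ten points of a cubic \endheading

{\sl 2.1.} Let $k$ be an algebraically closed field. The cubic
$xyz=y^3-x^3$ is integral and has a node at $(0:0:1)$. The map
$t\mapsto(t:t^2:t^3-1)$ identifies $k^*$ with its smooth locus, and it
sends $0$ and $\infty$ to the node. A divisor $\sum n_i[t_i]$ of degree
zero is principal if and only if $\prod(t-t_i)^{n_i}$ has equal values
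at $0$ and $\infty$, i.e., if and only if $\prod t_i^{n_i}=1$. The line
$z=0$ cuts out the roots of $t^3-1$, whose product is $1$. So the class
of a line section is $3[1]$.

Let $t_1,\dots,t_{10}\in k^*$ be distinct and let $Z$ be the blow up of
the corresponding points. The strict transform $D$ of the cubic is
isomorphic to it, $D\sim-K_Z$ and $D^2=-1$. Let $\Lambda\subset\Pic Z$
be the orthogonal complement of $K_Z$. This is an even lattice, and its
elements of square $-2$ are called {\sl roots}. Define a homomorphism
$\psi\colon\Lambda\to k^*$ by
$$\psi\Big(dh-\sum m_ie_i\Big)=\prod t_i^{m_i}.$$
By the above, $\OO_Z(\xi)|_D$ is trivial if and only if $\psi(\xi)=1$.

\proclaim{Lemma 2.2}
A root $\beta$ with $\beta\cdot h>0$ and $\psi(\beta)=1$ is effective.
\endproclaim

\pr Consider the exact sequence
$$0\to\OO_Z(\beta+K_Z)\to\OO_Z(\beta)\to\OO_D\to0.$$
The classes $-\beta$ and $K_Z-\beta$ are negative on $h$, so by Serre
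duality $h^2(\beta+K_Z)=h^2(\beta)=0$. In particular, $h^1(\beta)\ge
h^1(\OO_D)=1$. Since $\chi(\OO_Z(\beta))=1+\beta^2/2=0$, we get
$h^0(\beta)\ge1$, Q.E.D.

\proclaim{Proposition 2.3}
Let $L\in\Lambda\otimes\RR$ satisfy $L^2=0$ and $L\cdot h>0$. Then $L$
is not nef if and only if there exists a root $\beta$ such that
$$\beta\cdot h>0,\qquad L\cdot\beta<0,\qquad\psi(\beta)=1.$$
In this case $L$ is big.
\endproclaim

\pr If such $\beta$ exists, then $L$ is not nef by Lemma 2.2. For small
$\epsilon>0$ we have $(L-\epsilon\beta)^2=-2\epsilon
L\cdot\beta-2\epsilon^2>0$. So $L-\epsilon\beta$ lies in the positive
cone and $L$ is big.

Conversely, let $\Gamma$ be a curve with $L\cdot\Gamma<0$. Then
$\Gamma^2<0$ by 1.4. Since $L\cdot D=0$, we have $\Gamma\ne D$ and hence
$K_Z\cdot\Gamma\le0$. By adjunction $(\Gamma^2,D\cdot\Gamma)$ is
$(-1,1)$ or $(-2,0)$. In the first case $\Gamma+D$ is effective of
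square zero, so $L\cdot\Gamma=L\cdot(\Gamma+D)\ge0$ by 1.4, a
contradiction. In the second case $\Gamma$ is a root disjoint from $D$,
so $\psi(\Gamma)=1$. It is not one of the $e_i$, so $\Gamma\cdot h>0$,
Q.E.D.

\proclaim{Lemma 2.4}
Let $L$ be as in Proposition 2.3. Assume that only finitely many roots
satisfy $\beta\cdot h>0$ and $L\cdot\beta<0$. Then $L$ is a multiple of
a rational class.
\endproclaim

\pr The roots $\alpha=h-e_1-e_2-e_3$ and $e_i-e_{i+1}$, $1\le i\le9$,
are the simple roots of a root system of type $E_{10}$. The reflections
$\xi\mapsto\xi+(\xi\cdot\beta)\beta$ in them preserve $\Lambda$ and the
positive cone. Each of these reflections permutes the positive real
roots other than its own root (see [Ka], Lemma 3.7).

A positive real root $\beta$ has $\beta\cdot h\ge0$, with equality only
for the finitely many roots $e_i-e_j$. So $L$ is negative on finitely
many positive real roots. Reflecting in a simple root on which $L$ is
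negative lowers their number. We may therefore assume that $L=dh-\sum
m_ie_i$ satisfies
$$m_1\ge\dots\ge m_{10},\qquad d\ge m_1+m_2+m_3.$$
By 1.4 we have $m_{10}=L\cdot(e_{10}+D)\ge0$. The equalities $\sum
m_i=3d$ and $\sum m_i^2=d^2$ give $d^2\le
m_1^2+m_2^2+m_3(3d-m_1-m_2)$, that is,
$$d(d-3m_3)\le m_1^2+m_2^2-m_3(m_1+m_2).$$
The left hand side is at least $(m_1+m_2+m_3)(m_1+m_2-2m_3)$, which
equals the right hand side plus $2(m_1m_2-m_3^2)$. Hence all these
inequalities are equalities. Note that $m_3>0$, since otherwise
$3d=m_1+m_2\le d$. So $m_1=m_2=m_3$ and every $m_i$ is $0$ or $m_3$,
Q.E.D.

\heading 3. Reductions of nef divisors \endheading

{\sl 3.1.} Let $X$ be the surface from the introduction. From now on $p$
is a prime greater than $137$, so that the $t_i$ are distinct and
non-zero modulo $p$. We identify the Picard groups of $X$ and $X_p$ by
means of the basis $h,e_1,\dots,e_{10}$. The homomorphism $\psi$ of $X$
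takes values in $\QQ^*$, and the homomorphism
$\psi_p\colon\Lambda\to\FF_p^*$ of $X_p$ is its reduction. By unique
factorization, all multiplicative relations between the $t_i$ are powers
of $t_1t_2t_3=1$. Hence
$$\ker\psi=\ZZ\alpha.\leqno(3.1.1)$$

\proclaim{Proposition 3.2}
Let $v\in\Lambda$ lie in the positive cone and satisfy $v\cdot\alpha=0$.
Write $v^2=2n$ and set $L_v=v-\sqrt n\,\alpha$. Then $L_v\in\Sigma$. If
$n$ is not a square, then for every $p>137$ the class $L_v$ is big and
not nef on $X_p$.
\endproclaim

\pr We have $L_v^2=0$ and $L_v\cdot v=2n>0$, so $L_v$ lies on the
boundary of the positive cone. Since $L_v\cdot\alpha=2\sqrt n$, it
belongs to $\Sigma$.

If $n$ is not a square, then $\ZZ[\sqrt n]$ contains a unit greater than
$1$ of norm $1$. It has finite order modulo $p-1$. Taking its powers we
get arbitrarily large positive integers $x,y$ such that
$$x^2-ny^2=1,\qquad y\equiv0\pmod{p-1}.$$
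Set
$$\beta=yv-x\alpha=yL_v-(x-y\sqrt n)\,\alpha.$$
Then $\beta^2=2ny^2-2x^2=-2$. Since $0<x-y\sqrt n<1$, we have
$\beta\cdot h>0$ for large $y$, and
$$L_v\cdot\beta=-2\sqrt n\,(x-y\sqrt n)<0.$$
Finally, $\psi_p(\beta)=\psi_p(v)^y\psi_p(\alpha)^{-x}=1$. So
Proposition 2.3 applies, Q.E.D.

\medskip
\noindent{\sl Proof of Theorem 0.2.} (1) By (3.1.1) the only root
$\beta$ with $\psi(\beta)=1$ and $\beta\cdot h>0$ is $\alpha$. So the
assertion follows from Proposition 2.3.

(2) Let $L\in\Sigma$ be integral. Then $\chi(\OO_X(L))=1$ and
$h^2(L)=0$, so $L$ is the class of an effective divisor. The geometric
components of this divisor remain integral modulo all but finitely many
primes, and $L$ is non-negative on them by (1). An effective divisor
that is non-negative on its own components is nef.

Conversely, assume that $L$ is nef on $X_p$ for all $p$ outside a finite
set $S$ containing the primes up to $137$. Let $\beta$ be a root with
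$\beta\cdot h>0$ and $L\cdot\beta<0$. By Proposition 2.3 we have
$\psi_p(\beta)\ne1$ for all $p\notin S$. So $\psi(\beta)$ and
$1-\psi(\beta)$ are $S$-units, and by Theorem 1.5 there are finitely
many possibilities for $\psi(\beta)$. A coset of $\ZZ\alpha$ contains at
most two roots, so by (3.1.1) there are finitely many such $\beta$. Now
use Lemma 2.4.

(3) The class
$$v_0=9h-3(e_1+\dots+e_8)-e_9-2e_{10}$$
satisfies $v_0\cdot K_X=v_0\cdot\alpha=0$ and $v_0^2=4$. So Proposition
3.2 covers the stated example $L_{v_0}$.

The map $v\mapsto v-\sqrt{v^2/2}\,\alpha$ is a homeomorphism from the
part of the positive cone orthogonal to $K_X$ and $\alpha$ onto
$\Sigma$. Its inverse is $L\mapsto L+\frac12(L\cdot\alpha)\alpha$. If
$v\in v_0+3(\Lambda\cap\alpha^\perp)$, then $v^2/2\equiv2\pmod3$ is not
a square. The rays through such $v$ are dense, so by Proposition 3.2 the
set in (3) is dense. It is a $G_\delta$-set, because for each $p$ the
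nef cone of $X_p$ is closed, Q.E.D.

\heading 4. A degeneration of projective spaces \endheading

In this section we recover the irrational class $L_{v_0}$ from rational
data. It appears as the point at which a moving segment touches the
pseudoeffective cone.

\medskip
{\sl 4.1.} Set $v=v_0$ and $L=v-\sqrt2\,\alpha$. Let $g\colon X\to\PP^1$
be the projection from $P_4$, and let $F=h-e_4$ be the class of its
fibre. By (3.1.1) the nine lines joining $P_4$ with the other points are
distinct. So $g$ has nine singular fibres, with components $e_i$ and
$F-e_i$ for $i\ne4$. We have
$$v\cdot F=6,\quad\alpha\cdot F=1,\quad v\cdot L=4,\quad
\alpha\cdot L=2\sqrt2,\quad F\cdot L=6-\sqrt2.$$
For $s\in\RR$ let us set
$$A_s=\frac1{34}\big(v-6\alpha+s\,(6v-2\alpha-4F)\big),$$
and put $\theta=1/\sqrt2$, $\tau_0=-\sqrt2/17$ and $c=(1+3\sqrt2)/34$.
Direct substitution gives
$$A_s\cdot F=s,\qquad A_s\cdot L=\frac{4-12\sqrt2}{34}=\tau_0\,F\cdot L,
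\qquad A_\theta-\tau_0F=cL.\leqno(4.1.1)$$

\proclaim{Proposition 4.2}
Fix rational numbers $s_1<\theta<s_2$. Let $\sigma$ be the supremum of
the rational numbers $\tau$ such that $A_s-\tau F$ is $\QQ$-effective on
$X$ for some rational $s\in[s_1,s_2]$. Define $\sigma_p$ in the same way
on $X_p$. Then
$$\sigma=\tau_0,\qquad\sigma_p>\tau_0\quad\hbox{for all }p>137,\qquad
\lim_{p\to\infty}\sigma_p=\tau_0.$$
\endproclaim

\pr The class $L$ is nef on $X$ and $(A_s-\tau F)\cdot
L=(\tau_0-\tau)\,F\cdot L$. Hence $\sigma\le\tau_0$. For rational
$\tau<\tau_0$ the class $A_\theta-\tau F=cL+(\tau_0-\tau)F$ lies in the
positive cone. So does $A_s-\tau F$ for rational $s$ near $\theta$. This
shows that $\sigma=\tau_0$.

On $X_p$ the class $A_\theta-\tau_0F=cL$ is big by Proposition 3.2. As
the big cone is open, $A_s-\tau F$ is big for some rational
$s\in[s_1,s_2]$ and some rational $\tau>\tau_0$. Hence
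$\sigma_p>\tau_0$.

Finally, let $L'$ be a rational ample class on $X$. It is ample on $X_p$
for large $p$, and then
$$\sigma_p\le\max_{i=1,2}\frac{A_{s_i}\cdot L'}{F\cdot L'}.$$
Since $L$ is nef, we can let $L'$ tend to $L$. By (4.1.1) the right hand
side then tends to $\tau_0$, Q.E.D.

\proclaim{Theorem 4.3}
Let $d\ge2$. There exist a normal projective variety $Y$ over $\QQ$, a
morphism $f\colon Y\to\PP^1$ that is a $\PP^d$-bundle outside of nine
points, and an ample line bundle $\LL$ on $Y$ with the following
properties. For all but finitely many $p$ the variety $Y_p$ is normal
and $\mu_\infty(\LL_p)>\mu_\infty(\LL)$. Moreover,
$\mu_\infty(\LL_p)\to\mu_\infty(\LL)$ as $p\to\infty$.
\endproclaim

\pr The section $e_4$ and the components of the singular fibres of $g$
span $\Pic X$. Since $A_1\cdot F=1$ and $A_0\cdot F=0$, we can represent
$A_1$ and $A_0$ by $\QQ$-divisors $A$ and $B$ such that $A-e_4$ and $B$
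are supported on the singular fibres. Consider the sheaf of algebras
$$R=\bigoplus_{i\ge0,\ j\in\ZZ_{\ge0}^{d-1}}
g_*\OO_X\big(\lfloor iA+|j|B\rfloor\big)\,z^j$$
on $\PP^1$, graded by $i+|j|$. Here $z=(z_1,\dots,z_{d-1})$ are
variables and $|j|=\sum j_l$. Outside of the nine critical values of
$g$, this is the symmetric algebra of a bundle of rank $d+1$.

Let us describe $R$ near a critical value, with local parameter $\pi$.
There $X$ is the blow up of one point of a $\PP^1$-bundle on which
$\OO(1)=\OO(e_4)$. Choose homogeneous fibre coordinates $x,y$ such that
this point is $\pi=x=0$. The valuations along the two components of the
fibre are monomial, with values $m$ and $m+a$ on $\pi^mx^ay^b$. Let
$a',a''$ and $b',b''$ be the coefficients of these components in $A$ and
$B$. Then $R$ is spanned over $\OO_{\PP^1}$ by the monomials
$\pi^mx^ay^bz^j$ with $m\in\ZZ$, $a,b,j_l\ge0$ and
$$m+a'(a+b)+b'|j|\ge0,\qquad m+a+a''(a+b)+b''|j|\ge0.$$
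Their exponents are the lattice points of a rational polyhedral cone. So
$R$ is finitely generated by Gordan's lemma. It is a sheaf of normal
domains, being cut out in a polynomial ring by valuations.

The same description is valid over $\ZZ[1/N_0]$ and over its residue
fields, where $N_0$ is chosen so that the ten points and the nine
critical values remain distinct. Hence for $p\nmid N_0$ the reduction
$R_p$ is given by the same formula on $X_p$.

Set $Y=\Proj R$. Choose $N>0$ such that $\OO_Y(N)$ is a relatively ample
line bundle, and choose $b_0$ such that $\LL=\OO_Y(N)\otimes
f^*\OO_{\PP^1}(b_0)$ is ample. For large $n$ we have
$f_*\OO_Y(Nn)=R_{Nn}$. The bundle $R_n(-m)$ has a non-zero section if
and only if $\lfloor iA+(n-i)B\rfloor-mF$ is an effective class for some
$0\le i\le n$. This implies that $A_{i/n}-\frac mnF$ is
$\QQ$-effective. The converse holds after multiplying $i$, $m$ and $n$
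by a sufficiently divisible integer. Therefore (1.1.1) gives
$$\mu_\infty(\LL)=N\sigma+b_0,\qquad\mu_\infty(\LL_p)=N\sigma_p+b_0$$
for all but finitely many $p$, where $\sigma$ and $\sigma_p$ correspond
to $[s_1,s_2]=[0,1]$. Now the theorem follows from Proposition 4.2,
Q.E.D.

\heading 5. Other generic fibres \endheading

{\sl 5.1. Proof of Theorem 0.1.} The case of $\PP^d$ is Theorem 4.3. In
general, let $\kappa$ be the number field and let $K$ be the function
field of $C$. Choose a finite morphism $C\to\PP^1_\kappa$, and let $e$
be its degree. By Noether normalization there is a finite surjective
morphism $V\to\PP^d_K$ under which $\OO(1)$ pulls back to a power of
$M$.

Let $(Y,\LL)$ be as in Theorem 4.3. The above morphisms make the
function field of $V$ a finite extension of that of $Y_\kappa$. Let
$\rho\colon Y'\to Y_\kappa$ be the normalization in this extension. Then
$Y'$ maps to $C$ with generic fibre $V$, and $\rho^*\LL$ is ample and
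extends a power of $M$. For all but finitely many $\frak p$ the
reduction of $\rho$ is a finite surjective morphism from a geometrically
integral variety to a normal one. By Lemma 1.2,
$$\mu_\infty\big((\rho^*\LL)_{\frak p}\big)-\mu_\infty(\rho^*\LL)
=e\,\big(\mu_\infty(\LL_p)-\mu_\infty(\LL)\big),$$
where $p$ is the residue characteristic of $\frak p$. So
$(Y',\rho^*\LL)$ has the required properties, Q.E.D.

\proclaim{Proposition 5.2}
There exist a smooth projective rational threefold $Y$ over $\QQ$, a
surjective morphism $Y\to\PP^1$ and an ample line bundle $\LL$ on $Y$
such that $\mu_\infty(\LL_p)>\mu_\infty(\LL)$ for all but finitely many
$p$.
\endproclaim

\pr The class $H=A_\theta+F=cL+(1+\tau_0)F$ is a positive combination of
the nef classes $L$ and $F$, and $H^2>0$. A curve $\Gamma$ with
$F\cdot\Gamma=0$ has class $F$, $e_i$ or $F-e_i$. In each case
$v\cdot\Gamma$ is a non-zero integer, so $L\cdot\Gamma\ne0$ by the
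irrationality of $\sqrt2$. Hence $H$ is ample by 1.4.

Choose rational numbers $s_1<\theta<s_2$ so close to $\theta$ that
$A_{s_1}+F$ and $A_{s_2}+F$ are ample. Choose $N>0$ such that the
classes $H_i=N(A_{s_i}+F)$ are integral. Then $\LL=\OO(1)$ is ample on
$Y=\PP(\OO_X(H_1)\oplus\OO_X(H_2))$, and
$$H^0(Y,\LL^n(-mF))=\bigoplus_{i+j=n}H^0(X,\OO_X(iH_1+jH_2-mF)).$$
By (1.1.1) we get $\mu_\infty(\LL)=N(\sigma+1)$, and
$\mu_\infty(\LL_p)=N(\sigma_p+1)$ for all but finitely many $p$. It
remains to apply Proposition 4.2, Q.E.D.

\medskip
{\sl Remark.} The method needs the asymptotic maximal slope to be
governed by an irrational isotropic class. If $Y\to C$ is a family of
curves with fibre $F$, then $(\LL-\tau F)^2$ is linear in $\tau$ and its
zero is rational. For $Y=\PP(E)$ the number $\mu_\infty(\OO(1))$ is
rational too. By Theorem 0.2 (2), rational classes in $\Sigma$ stay nef
modulo all but finitely many primes. So these two cases, which include
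Miyaoka's problem, require a different idea.

\Refs
\widestnumber\key{La5}

\ref\key Br \by H. Brenner \paper On a problem of Miyaoka
\inbook Number fields and function fields---two parallel worlds,
Progr. Math. {\bf 239} \yr 2005 \pages 51--59 \endref

\ref\key CP \by F. Campana, T. Peternell
\paper Algebraicity of the ample cone of projective varieties
\jour J. Reine Angew. Math. \vol 407 \yr 1990 \pages 160--166 \endref

\ref\key Ch \by H. Chen
\paper Convergence des polygones de Harder--Narasimhan
\jour M\'em. Soc. Math. Fr. \vol 120 \yr 2010 \endref

\ref\key Cu \by S. D. Cutkosky
\paper Zariski decomposition of divisors on algebraic varieties
\jour Duke Math. J. \vol 53 \yr 1986 \pages 149--156 \endref

\ref\key Ha \by B. Harbourne
\paper Blowings-up of $\PP^2$ and their blowings-down
\jour Duke Math. J. \vol 52 \yr 1985 \pages 129--148 \endref

\ref\key Ka \by V. Kac \book Infinite dimensional Lie algebras
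\bookinfo Third edition, Cambridge University Press \yr 1990 \endref

\ref\key La1 \by A. Langer
\paper Semistable sheaves in positive characteristic
\jour Ann. of Math. \vol 159 \yr 2004 \pages 251--276 \endref

\ref\key La2 \by A. Langer
\paper Semistable principal $G$-bundles in positive characteristic
\jour Duke Math. J. \vol 128 \yr 2005 \pages 511--540 \endref

\ref\key La3 \by A. Langer
\paper On positivity and semistability of vector bundles in finite and
mixed characteristics
\jour J. Ramanujan Math. Soc. \vol 28A \yr 2013 \pages 287--309 \endref

\ref\key La4 \by A. Langer
\paper Generic positivity and foliations in positive characteristic
\jour Adv. Math. \vol 277 \yr 2015 \pages 1--23 \endref

\ref\key La5 \by A. Langer
\paper Stability of vector bundles and reduction mod $p$
\paperinfo preprint, 2026, {\tt arXiv:2610.14276} \endref

\ref\key Lz \by R. Lazarsfeld \book Positivity in algebraic geometry I
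\bookinfo Springer \yr 2004 \endref

\ref\key Le \by J. Lesieutre
\paper The diminished base locus is not always closed
\jour Compositio Math. \vol 150 \yr 2014 \pages 1729--1741 \endref

\ref\key Lo \by E. Looijenga
\paper Rational surfaces with an anti-canonical cycle
\jour Ann. of Math. \vol 114 \yr 1981 \pages 267--322 \endref

\ref\key Ma \by K. Mahler
\paper Zur Approximation algebraischer Zahlen I
\jour Math. Ann. \vol 107 \yr 1933 \pages 691--730 \endref

\ref\key Mi \by Y. Miyaoka
\paper The Chern classes and Kodaira dimension of a minimal variety
\inbook Algebraic geometry, Sendai 1985, Adv. Stud. Pure Math. {\bf 10}
\yr 1987 \pages 449--476 \endref

\ref\key RR \by S. Ramanan, A. Ramanathan
\paper Some remarks on the instability flag
\jour Tohoku Math. J. \vol 36 \yr 1984 \pages 269--291 \endref

\ref\key SB \by N. I. Shepherd-Barron
\paper Semi-stability and reduction mod $p$
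\jour Topology \vol 37 \yr 1998 \pages 659--664 \endref

\ref\key Xi \by J. Xie
\paper Periodic points of birational transformations on projective surfaces
\jour Duke Math. J. \vol 164 \yr 2015 \pages 903--932 \endref

\endRefs
\enddocument
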